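\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\allowdisplaybreaks

\title[Gantert's formula for arbitrary martingales]{A Scaling Limit for the Relative Entropy of an Arbitrary Martingale: Gantert's Formula at Almost Every Maturity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the relative entropy between a martingale law and the Bachelier model when both are observed at $n$ equidistant times. Gantert conjectured in 1991 that its growth rate in $n$ is an explicit functional of the volatility. We prove this formula for every square integrable martingale, in every dimension, at Lebesgue almost every maturity. No continuity, ellipticity or Markov property is assumed. When the functional is finite, the normalized log-likelihoods converge in $L^1$, jointly in the path and the maturity. Counterexamples show that the exceptional maturities cannot be removed and that the conjectured almost sure convergence is false. The proof rests on an entropy inequality for martingales, obtained from optimal transport. As an application we compute the scaling limit of the utility indifference value of a full market of vanilla options.

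\medskip
\noindent{\bf AMS Classification:} 60G44, 94A17, 91G10, 49Q22

\noindent{\bf Keywords:} Specific relative entropy, Gantert's conjecture, utility indifference, optimal transport, local volatility
\end{abstract}
\maketitle

\section{Introduction}

Martingale models with different volatilities are typically mutually singular in continuous time. When prices are observed at only $n$ dates, their relative entropy can be finite, and it tends to grow linearly in $n$. The growth rate is the \emph{specific relative entropy} of Gantert \cite{G}.

This quantity is behind the scaling limit of Cohen and Dolinsky \cite{CD}. They consider hedging at $n$ dates in a Bachelier model completed by certain power options, with risk aversion $n\ell$. For unit volatility, their indifference prices converge to a supremum over martingale models, in which a model with instantaneous variance $\Sigma$ is charged $1/(\ell T)$ times
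\begin{equation}\label{formula}
\frac12\,\E\int_0^T(\Sigma_t-1-\log\Sigma_t)\,dt.
\end{equation}
Dolinsky and Zhang \cite{DZ} removed the power options for a class of vanilla claims. The same functional is used in calibration \cite{BCHLV} and in the study of prediction markets \cite{BB}. In \cite{CD,DZ} the cost \eqref{formula} is attained by specially built approximations of a model. This leaves open whether \eqref{formula} is the limit of the rescaled entropies of the model itself.

Gantert conjectured that it is, and also that the normalized log-likelihoods converge almost surely; see the account in \cite{BU}. She proved that \eqref{formula} is a lower bound. F\"ollmer \cite{F} extended the bound to quadratic variations with a singular part. Backhoff and Bellotto \cite{BaBe} extended it to higher dimensions and identified it as the convex lower semicontinuous envelope of the specific relative entropy. Equality has been established for Gaussian martingales and some explicit examples \cite{G,BaBe}, and for uniformly elliptic diffusions with $C^2$ coefficients, by Backhoff-Veraguas and Unterberger \cite{BU} and by Benamou, Chazareix, Hoffmann, Loeper and Vialard \cite{BCHLV}. These results use precise information on transition densities. On the other hand, equality cannot always hold. If the terminal law is singular, as in \cite{BB} or in the examples of Fabes and Kenig \cite{FK}, then all the discrete entropies are infinite.

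Our main result (Theorem \ref{thm.1}) says that such failures depend on a special choice of the maturity. \emph{For every square integrable martingale in $\R^d$, Gantert's formula holds at almost every maturity.} The martingale may be path-dependent, its volatility need not be bounded above or below, and it may have jumps or a singular quadratic variation. We also obtain the convergence of the log-likelihoods in $L^1$.

Three further results complete the picture. Under a square Dini condition on the volatility process there is no exceptional maturity (Theorem \ref{thm.2}). Counterexamples show that both theorems are sharp, that equality can fail even when the specific relative entropy is finite, and that the almost sure conjecture is false (Theorem \ref{thm.3}). Finally, in the scaling regime of \cite{CD}, the value to an investor of a full market of vanilla options converges to the penalty of the associated local volatility model (Theorem \ref{thm.4}).

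The main difficulty is the upper bound. It requires a lower bound, with the exact constant, on the differential entropy of a martingale increment, and a given increment need not even have a density. We follow the maximal covariance between the martingale and a Gaussian vector. This quantity increases in time, and the Monge--Amp\`ere equation shows that it must increase quickly whenever the entropy is small (Proposition \ref{prop.key}). Unlike entropy, it is stable under small perturbations in $L^p$. We can therefore evaluate it by freezing the volatility. The outcome is a sharp entropy bound on average over a short time window. Integration over the maturity moves each grid point through such a window.

Proposition \ref{prop.key} is an entropic relative of Krylov's occupation estimate \cite{K}. Its proof uses the Monge--Amp\`ere equation as Cordero-Erausquin \cite{CE} does for Gaussian inequalities. The maximal covariance with a Gaussian is also central to the martingale Benamou--Brenier problem \cite{BBHK}.

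Section \ref{sec:2} contains the setting and the statements. Section \ref{sec:3} proves the entropy inequality. Sections \ref{sec:4}--\ref{sec:7} prove the four theorems in turn.

\section{The model and the main results}\label{sec:2}

Let $X$ be the canonical process on the space of c\`adl\`ag paths $[0,1]\to\R^d$ starting at $0$, and let $\PP$ be the Wiener measure. Let $\Q$ be any probability measure under which $X$ is a martingale with $\E|X_1|^2<\infty$. Expectations without a subscript are taken under $\Q$.

Denote by $\Sigma_t$ the density of the absolutely continuous part of the matrix-valued quadratic variation $[X]$. Set
\begin{equation}\label{J}
J_T:=\frac12\Big(\tr[X]_T-Td-\int_0^T\log\det\Sigma_t\,dt\Big)\in[0,\infty],\qquad I(T):=\E J_T.
\end{equation}
Both are nondecreasing in $T$. If $[X]$ is absolutely continuous, then
$$J_T=\frac12\int_0^Tg(\Sigma_t)\,dt,\qquad g(A):=\tr A-d-\log\det A\ge0,$$
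so for $d=1$ we recover \eqref{formula}.

For a maturity $T\in(0,1]$ and $n\in\mathbb N$ we always write
$$h:=T/n,\qquad t_k:=kh,\qquad \Delta_kX:=X_{t_k}-X_{t_{k-1}}.$$
Let $Z_n(T)$ be the density of $\Q$ with respect to $\PP$ on the $\sigma$-algebra generated by $X_{t_1},\dots,X_{t_n}$, with the value $\infty$ on the singular part. We take a version that is jointly measurable in $T$ and the path. The relative entropy on the grid is
$$H_n(T):=\E\log Z_n(T)\in[0,\infty].$$
As in \cite{F,BaBe}, the \emph{specific relative entropy} on $[0,T]$ is $\liminf_{p\to\infty}T2^{-p}H_{2^p}(T)$. In \cite{BU} all integers $n$ are used. Our main result covers both conventions.

\begin{thm}\label{thm.1}
Let $\Q$ be any square integrable martingale law.
\begin{enumerate}
\item[(i)] For every sequence $n_j\uparrow\infty$,
$$\liminf_{j\to\infty}\frac{T}{n_j}H_{n_j}(T)=I(T)\qquad\text{for almost every }T\in(0,1].$$
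The inequality `$\ge$' holds for every $T$.
\item[(ii)] If $I(1)<\infty$, then
$$\lim_{n\to\infty}\int_0^1\E\Big|\frac Tn\log Z_n(T)-J_T\Big|\,dT=0.$$
In particular, $\frac TnH_n(T)\to I(T)$ in $L^1((0,1),dT)$.
\item[(iii)] Fix $T$ with $I(T)<\infty$. If $\frac TnH_n(T)\to I(T)$ along a subsequence, then $\frac Tn\log Z_n(T)\to J_T$ in $L^1(\Q)$ along that subsequence.
\end{enumerate}
\end{thm}

Very little regularity is needed to exclude exceptional maturities. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable.

\begin{thm}\label{thm.2}
Let $\Q$ be the law of $\int_0^\cdot\sigma_t\,dW_t$, where $W$ is a Brownian motion on some filtered space and $\sigma$ is a progressively measurable process of invertible $d\times d$ matrices. Assume that either
\begin{itemize}
\item $\sigma$ and $\sigma^{-1}$ are bounded, and $q=2$; or
\item $\sup_t(\|\sigma_t\|_p+\|\sigma_t^{-1}\|_p)<\infty$ for all $p<\infty$, and $q\in(2,\infty)$.
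\end{itemize}
Suppose that $\|\sigma_t-\sigma_s\|_q\le\omega(|t-s|)$, where $\omega$ is nondecreasing and $\int_0^1\omega(r)^2\,dr/r<\infty$. Then there is a constant $C$ such that for all $T$ and $n$,
$$\frac TnH_n(T)\le I(T)+C\,D(T/n),\qquad D(h):=\omega(h)^2+\int_0^h\frac{\omega(r)^2}{r}\,dr.$$
Consequently, $\frac Tn\log Z_n(T)\to J_T$ in $L^1(\Q)$ for every $T$.
\end{thm}

This covers bounded, uniformly elliptic, H\"older continuous local volatilities, as well as rough lognormal stochastic volatilities. The next theorem shows that the restrictions in Theorems \ref{thm.1} and \ref{thm.2} are needed.

\begin{thm}\label{thm.3}
Let $d=1$. Each of the following occurs for the law $\Q$ of a weak solution of $dX_t=\sqrt{a(t,X_t)}\,dW_t$, with a suitable Borel function $a:[0,1]\times\R\to[3/4,5/4]$.
\begin{enumerate}
\item[(i)] The function $a$ is smooth for $t>0$, and
$$I(1)<\liminf_{p\to\infty}2^{-p}H_{2^p}(1)\le\limsup_{p\to\infty}2^{-p}H_{2^p}(1)<\infty.$$
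\item[(ii)] The function $a$ is smooth for $t>0$, and for every $T\in(0,1]$,
$$\limsup_{p\to\infty}2^{-p}H_{2^p}(T)=\infty,\qquad \Q\Big(\limsup_{p\to\infty}2^{-p}\log Z_{2^p}(T)=\infty\Big)>0.$$
\item[(iii)] Given a nondecreasing $\omega$ with $\omega(0)=0$, $\omega^2$ concave and $\int_0^1\omega(r)^2\,dr/r=\infty$, the process $\sigma_t=\sqrt{a(t,X_t)}$ satisfies $\|\sigma_t-\sigma_s\|_2\le\omega(|t-s|)$, and $H_n(1)=\infty$ for all $n$.
\end{enumerate}
\end{thm}

We turn to utility indifference. Let $d=1$ and let $[X]$ be absolutely continuous under $\Q$. An investor believes in $\PP$ and has risk aversion $n\ell$, where $\ell>0$. She trades the stock on the grid and takes static positions in vanilla options, which the market prices by the marginals $\mu_t$ of $\Q$. Her terminal wealth is
$$\Pi=\sum_{k=1}^n\vartheta_k(X_{t_1},\dots,X_{t_{k-1}})\Delta_kX+\sum_{k=1}^n\Big(f_k(X_{t_k})-\int f_k\,d\mu_{t_k}\Big),$$
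with $\vartheta_k$ bounded and continuous and $f_k$ Lipschitz. The amount she would pay for access to this market is
$$u_n(T):=-\frac1{n\ell}\log\inf_{\vartheta,f}\E_{\PP}\big[e^{-n\ell\Pi}\big]\ge0.$$
Let $a(t,x):=\E[\Sigma_t\mid X_t=x]$ be the local variance, and set
$$\hat I(T):=\frac12\int_0^T\!\!\int g(a(t,x))\,\mu_t(dx)\,dt.$$

\begin{thm}\label{thm.4}
If $\hat I(1)<\infty$, then $\ell T\,u_n(T)\to\hat I(T)$ in $L^1((0,1),dT)$. Moreover, $\liminf_n\ell T\,u_n(T)\ge\hat I(T)$ for every $T$.
\end{thm}

We add two comments before the proofs.

\begin{rem}
If all bounded claims on the grid can be traded at their $\Q$-prices, then by the Donsker--Varadhan formula the value of the market is $H_n(T)/(n\ell)$. Theorem \ref{thm.1} identifies its limit with the penalty of \cite{CD}, for each model separately. Since $g$ is strictly convex, when $I(1)<\infty$ vanilla options capture all of this limit exactly when $\Sigma_t=a(t,X_t)$ almost everywhere.
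\end{rem}

\begin{rem}
The normalization of $\PP$ costs nothing in Theorem \ref{thm.1}. A Bachelier model with volatility $\bar\sigma$ is reduced to ours by a linear change of variables, and a drift $\mu$ adds the constant $|\mu|^2T/(2\bar\sigma^2)$ to $H_n(T)$.
\end{rem}

\section{An entropy inequality for martingales}\label{sec:3}

Let $\gamma$ denote the standard Gaussian law on $\R^d$ and also its density, and let $H(\cdot|\cdot)$ denote relative entropy. For a square integrable random vector $U$ with law $\calL(U)$, the differential entropy is
\begin{equation}\label{ent}
\Ent(U):=\tfrac12\E|U|^2+\tfrac d2\log(2\pi)-H(\calL(U)|\gamma)\in[-\infty,\infty).
\end{equation}
The entropy of $\gamma$ is $e_d:=\frac d2\log(2\pi e)$. The maximal covariance is
$$m(U):=\sup\{\E[U'\cdot\zeta]:\ \calL(U')=\calL(U),\ \calL(\zeta)=\gamma\}.$$
By gluing couplings and H\"older's inequality,
\begin{equation}\label{mlip}
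|m(U)-m(\tilde U)|\le c_d\|U-\tilde U\|_{3/2},\qquad c_d:=\|\zeta\|_3.
\end{equation}
If $A$ is positive semidefinite, then $m(A\zeta)=\tr A$.

We use two facts from optimal transport. Suppose that $U$ has a positive density $p$. By Brenier's theorem \cite{Br}, there is a convex $\phi:\R^d\to\R$ such that $\nabla\phi(U)$ has law $\gamma$ and $m(U)=\E[U\cdot\nabla\phi(U)]$. By \cite[Theorem 4.4]{Mc},
\begin{equation}\label{MA}
p=\gamma(\nabla\phi)\det D^2\phi\qquad\text{almost everywhere},
\end{equation}
where $D^2\phi$ is the density of the absolutely continuous part of the distributional Hessian.

\begin{prop}\label{prop.key}
Let $(Y_t)_{t\in[u,v]}$ be a square integrable c\`adl\`ag martingale in $\R^d$. Let $\Sigma^Y$ be the density of the absolutely continuous part of $[Y]$, and assume $\E\int_u^v|\log\det\Sigma^Y_t|\,dt<\infty$. Then
\begin{equation}\label{key}
\int_u^v\Ent(Y_t)\,dt\ge(e_d+d)(v-u)+\E\int_u^v\log\det\Sigma^Y_t\,dt-2\big(m(Y_v)-m(Y_u)\big).
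\end{equation}
\end{prop}

\begin{proof}
Let $\xi\sim\calN(0,\delta\,\Id)$ be independent of $Y$, and set $\hat Y_t:=Y_t+\xi$ and $m_t:=m(\hat Y_t)$. Fix $t$. The density of $\hat Y_t$ is bounded, and it is at least $ce^{-C|y|^2}$ for some $c,C>0$. Let $\phi$ be the corresponding Brenier potential.

We first check that $\nabla\phi$ grows at most linearly. Suppose $\nabla\phi(y)\neq0$, and let $\mathcal B$ be the unit ball centered at $y+2\nabla\phi(y)/|\nabla\phi(y)|$. For almost every $y'\in\mathcal B$, monotonicity gives
$$3|\nabla\phi(y')|\ge\nabla\phi(y')\cdot(y'-y)\ge\nabla\phi(y)\cdot(y'-y)\ge|\nabla\phi(y)|.$$
Hence $\gamma(|z|\ge|\nabla\phi(y)|/3)$ is at least the probability that $\hat Y_t\in\mathcal B$, which is at least $c'e^{-C'|y|^2}$. The claim follows. Thus $\psi(y):=\E\phi(y+\xi)$ is smooth and convex, and its gradient has linear growth.

Let $\phi^*$ be the convex conjugate of $\phi$. Young's inequality gives $m_s\le\E\phi(\hat Y_s)+\int\phi^*d\gamma$ for every $s$, with equality for $s=t$. Therefore, for $s<t$,
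\begin{equation}\label{incr}
m_t-m_s\ge\E\psi(Y_t)-\E\psi(Y_s)\ge\frac12\E\int_s^t\tr\big(D^2\psi(Y_r)\Sigma^Y_r\big)\,dr.
\end{equation}
The second inequality is It\^o's formula. The stochastic integral is a true martingale by the growth bound, and the jumps and the singular part of the quadratic variation contribute nonnegative terms by convexity. Since $t$ was arbitrary, $t\mapsto m_t$ is nondecreasing.

Almost every $t$ has the following four properties: $m'_t$ exists; $Y_{t-}=Y_t$ almost surely; $\E|\log\det\Sigma^Y_t|<\infty$; and $t$ is a Lebesgue point of the $L^1$-valued map $r\mapsto\Sigma^Y_r$. Fix such a $t$. Multiply the nonnegative integrand in \eqref{incr} by $\chi(Y_r)$, where $0\le\chi\le1$ is continuous with compact support. Divide by $t-s$, let $s\uparrow t$, and then let $\chi\uparrow1$. We obtain
$$2m'_t\ge\E\tr\big(D^2\psi(Y_t)\Sigma^Y_t\big)\ge\E\tr\big(D^2\phi(\hat Y_t)\Sigma^Y_t\big).$$
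The last inequality holds because the singular part of the Hessian of $\phi$ is positive semidefinite and $\xi$ is independent of $Y$.

For positive semidefinite $A,B$ we have $\tr(AB)\ge d+\log\det A+\log\det B$. By \eqref{MA}, $\E\log\det D^2\phi(\hat Y_t)=e_d-\Ent(\hat Y_t)$. Hence
$$2m'_t\ge d+e_d-\Ent(\hat Y_t)+\E\log\det\Sigma^Y_t\qquad\text{for almost every }t.$$
Since $\int_u^vm'_t\,dt\le m_v-m_u$, this proves \eqref{key} for $\hat Y$.

Finally, let $\delta\downarrow0$. The maximal covariances converge by \eqref{mlip}. By \eqref{ent} and the lower semicontinuity of relative entropy, $\Ent(\hat Y_t)$ is uniformly bounded above and $\limsup_{\delta\downarrow0}\Ent(\hat Y_t)\le\Ent(Y_t)$. Fatou's lemma gives \eqref{key}.
\end{proof}

\section{Proof of Theorem \ref{thm.1}}\label{sec:4}

Let $\sigma:=\Sigma^{1/2}$, in a version predictable for the filtration of $X$. Split off the purely discontinuous part of $X$ and the continuous part that carries the singular quadratic variation, and represent the rest as a Brownian integral. On an extension of the space, with a filtration $(\calF_t)$ satisfying the usual conditions, this gives
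\begin{equation}\label{dec}
X_t=\int_0^t\sigma_s\,dW_s+N_t.
\end{equation}
Here $W$ is a Brownian motion and $N$ is a square integrable martingale for which $d\tr[N]$ is almost surely singular. After time $1$ we continue $X$ by the increments of $W$. Put $V(t):=\E|X_t|^2=\E\tr[X]_t$.

Let $\Ent(X_t|\calF_s)$ be the expected entropy of the conditional law $\calL(X_t|\calF_s)$. It is nonincreasing in $s$, by concavity of entropy. For $s<t$ define
\begin{align}
G(s,t)&:=\E\,H\big(\calL(X_t-X_s|\calF_s)\,\big|\,\calN(0,(t-s)\Id)\big)\notag\\
&=\frac{V(t)-V(s)}{2(t-s)}-\frac d2+e_d+\frac d2\log(t-s)-\Ent(X_t|\calF_s)\ \ge0.\label{G}
\end{align}
The chain rule and the convexity of relative entropy give
\begin{equation}\label{chain}
H_n(T)\le\sum_{k=1}^nG(t_{k-1},t_k)=\sum_{k=1}^nG_k(t_k),\qquad G_k(t):=G(t-t/k,\,t).
\end{equation}
The functions $H_n$ and $G_k$ are Borel. Indeed, the Donsker--Varadhan formula, with countably many bounded continuous test functions, expresses them as countable suprema of right-continuous functions.

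\subsection{Upper bound}
We measure the error made by freezing the volatility with
$$\rho(s,r):=r^{-1/2}\big\|X_{s+r}-X_s-\sigma_s(W_{s+r}-W_s)\big\|_{3/2}.$$
An exponent below $2$ makes $N$ negligible.

\begin{lem}\label{lem.rho}
For $\theta>0$ and $\beta\in(0,1]$,
$$\int_0^\theta s\,\rho(s,\beta s)^2\,ds\le4\int_{(0,2\theta]}t\,dV(t).$$
Moreover, $\int_0^\theta s\,\rho(s,\beta s)\,ds\to0$ as $\beta\downarrow0$.
\end{lem}

\begin{proof}
We have $\rho(s,r)^2\le2(V(s+r)-V(s))/r+2\E\tr\Sigma_s$ and $\E\tr\Sigma_s\,ds\le dV(s)$. The first claim follows by Fubini's theorem.

For almost every $s$, the variables $(\tr[N]_{s+r}-\tr[N]_s)/r$ tend to zero almost surely as $r\downarrow0$ and are bounded in $L^1$. Their moments of order $3/4$ therefore tend to zero. By the Burkholder--Davis--Gundy inequality, $\|N_{s+r}-N_s\|_{3/2}=o(\sqrt r)$. Almost every $s$ is also a Lebesgue point of the $L^2$-valued map $\sigma$. For these $s$, \eqref{dec} and the It\^o isometry give $\rho(s,r)\to0$. The first claim provides the uniform integrability needed to integrate this limit.
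\end{proof}

\begin{prop}\label{prop.up}
If $I(1)<\infty$, then
$$\limsup_{n\to\infty}\int_0^1\frac TnH_n(T)\,dT\le\int_0^1I(T)\,dT.$$
\end{prop}

\begin{proof}
The assumption means that $\E\int_0^1|\log\det\Sigma_t|\,dt<\infty$. Set
$$L(t):=\E\log\det\Sigma_t,\qquad L_\eps(t):=\E\log\det(\Sigma_t+\eps\Id),$$
so that $2\,dI(t)=dV(t)-(d+L(t))\,dt$. Fix $\eta\in(0,1)$ and $\eps\in(0,1]$.

\smallskip
{\it Step 1: One window.} Let $s$ satisfy $\E\tr\Sigma_s<\infty$, let $r>0$, and put
$$u:=s+(1-\eta)r,\qquad v:=s+r,\qquad\lambda:=\sqrt{(1-\eta)r},\qquad B:=\lambda(\Sigma_s+\eps\Id)^{-1/2}.$$
Consider the regular conditional law, given $\calF_s$, of $Y_t:=B(X_t-X_s)$, $t\in[u,v]$. Almost surely it is the law of a square integrable martingale with $\Sigma^Y_t=B\Sigma_tB$, and it satisfies the assumption of Proposition \ref{prop.key}. Let $m_u,m_v$ be its maximal covariances at the two endpoints. Multiplication by $B$ adds $\log\det B$ to the entropy and $2\log\det B$ to the log-determinant. Taking expectations in \eqref{key}, we get
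$$\frac1{\eta r}\int_u^v\big(\Ent(X_t|\calF_s)-L(t)\big)\,dt\ge e_d+d+\E\log\det B-\frac2{\eta r}\E[m_v-m_u].$$

Given $\calF_s$, the vector $B\sigma_s(W_t-W_s)$ has maximal covariance $\sqrt{t-s}\,\tr(B\sigma_s)$, and $0\le\tr(B\sigma_s)\le\lambda d$. Write $\bar\rho(s,r):=\rho(s,r)+\rho(s,(1-\eta)r)$. By \eqref{mlip},
$$\E[m_v-m_u]\le\lambda d(\sqrt r-\lambda)+c_d\eps^{-1/2}r\,\bar\rho(s,r).$$
Since $2\lambda(\sqrt r-\lambda)\le r-\lambda^2=\eta r$, we conclude that
\begin{equation}\label{window}
\frac1{\eta r}\int_u^v\big(\Ent(X_t|\calF_s)-L(t)\big)\,dt\ge e_d+\frac d2\log((1-\eta)r)-\frac12L_\eps(s)-\frac{2c_d}{\eta\sqrt\eps}\,\bar\rho(s,r).
\end{equation}

\smallskip
{\it Step 2: The $k$th grid point.} Take $r=s/k$. Then $t\in[u,v]$ means $t=cs$ with
$$c\in\mathcal C_k:=[1+(1-\eta)/k,\ 1+1/k].$$
For such $t$ we have $t-t/k\le s$ and $t/k\le(1+1/k)r$. In particular $\Ent(X_t|\calF_{t-t/k})\ge\Ent(X_t|\calF_s)$. Let $\langle\cdot\rangle$ denote the average over $c\in\mathcal C_k$, and set $A_k(t):=\frac k{2t}(V(t)-V(t-t/k))$. From \eqref{G} and \eqref{window},
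\begin{equation}\label{avg}
\langle G_k(cs)\rangle\le\langle A_k(cs)-L(cs)\rangle-\frac d2+\frac12L_\eps(s)+\frac d2\log\frac{1+1/k}{1-\eta}+\frac{2c_d}{\eta\sqrt\eps}\,\bar\rho(s,s/k).
\end{equation}
Define the nondecreasing function
$$K_k(\theta):=\int_0^\theta t\,G_k(t)\,dt.$$
Multiply \eqref{avg} by $s$ and integrate over $(0,\theta)$, using $\int_0^\theta sf(cs)\,ds=c^{-2}\int_0^{c\theta}tf(t)\,dt$. Since $G_k\ge0$, the left-hand side is at least $(1+1/k)^{-2}K_k(\theta)$. On the right-hand side, Fubini's theorem gives
$$\int_0^{c\theta}tA_k(t)\,dt\le\frac k{2(k-1)}\int_{(0,c\theta]}t\,dV(t)\quad(k\ge2),\qquad\int_0^{c\theta}tA_1(t)\,dt\le\theta V(2\theta).$$
Let $k\to\infty$, using Lemma \ref{lem.rho}, and then let $\eta,\eps\downarrow0$. As $L_\eps\downarrow L$, we obtain
\begin{equation}\label{Klim}
\limsup_{k\to\infty}K_k(\theta)\le\int_{(0,\theta]}t\,dI(t).
\end{equation}
Alternatively, take $\eta=1/2$ and $\eps=1$, and use $L_1(s)\le\E\tr\Sigma_s$ and $\rho\le1+\rho^2$. With the locally finite measure $\nu(dt):=dV(t)+(1+|L(t)|)\,dt$ and a constant $C=C(d)$, this gives
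\begin{equation}\label{Kdom}
K_k(\theta)\le C\int_{(0,2\theta]}t\,\nu(dt)\quad(k\ge2),\qquad K_1(\theta)\le C\theta\,\nu((0,2\theta]).
\end{equation}

\smallskip
{\it Step 3: Integration over the maturity.} By \eqref{chain} and the substitution $t=kT/n$,
$$\int_0^1\frac TnH_n(T)\,dT\le\sum_{k=1}^n\frac n{k^2}K_k(k/n)=nK_1(1/n)+\int_{1/n}^1\kappa_n(\theta)\,d\theta,$$
where $\kappa_n(\theta):=(k/n)^{-2}K_k(k/n)$ with $k=\lceil n\theta\rceil$. The first term tends to zero by \eqref{Kdom}. The same estimate gives $\kappa_n(\theta)\le C\theta^{-2}\int_{(0,4\theta]}t\,\nu(dt)$, and this bound has integral at most $4C\nu((0,4])$ over $(0,1)$.

Apply \eqref{Klim} at $\theta'>\theta$, use the monotonicity of $K_k$, and let $\theta'\downarrow\theta$. This yields $\limsup_n\kappa_n(\theta)\le\theta^{-2}\int_{(0,\theta]}t\,dI(t)$. By Fatou's lemma, the upper limit in the proposition is at most
\[
\int_0^1\theta^{-2}\int_{(0,\theta]}t\,dI(t)\,d\theta=\int_{(0,1]}(1-t)\,dI(t)=\int_0^1I(T)\,dT.\qedhere
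\]
\end{proof}

\subsection{Lower bound}
We need a pathwise form of the inequality of \cite{G,F,BaBe}, valid along all integers and in the presence of jumps. As in Gantert's argument, we compare with a model that predicts the volatility from past observations. We give its increments exponential tails, so that $N$ has no effect. For $\eps\in(0,1)$ set
$$J^\eps_T:=\frac12(\tr[X]_T-Td)-\int_0^T\log\det(\sigma_t+\eps\Id)\,dt+T\log(1-\eps).$$
These variables are integrable and increase to $J_T$ as $\eps\downarrow0$.

\begin{prop}\label{prop.low}
For every $T\in(0,1]$ and $\eps\in(0,1)$, we have $\E(J^\eps_T-h\log Z_n(T))^+\to0$.
\end{prop}

\begin{proof}
Define the positive semidefinite matrices
$$\sigma^n_k:=\E\Big[\frac1h\int_{t_{k-1}}^{t_k}\sigma_t\,dt\ \Big|\ X_{t_1},\dots,X_{t_{k-1}}\Big],$$
and let $\sigma^n$ equal $\sigma^n_k$ on $(t_{k-1},t_k]$. This is the orthogonal projection of $\sigma$, in $L^2(dt\otimes\Q)$, onto the step processes that depend only on past grid values. We claim that $\sigma^n\to\sigma$ in this space. Indeed, the entries of $\sigma$ lie in the closed span of the processes $\phi(X_{s_1},\dots,X_{s_j})1_{(a,b]}$, where $\phi$ is bounded and continuous and the $s_i\le a$ are not fixed times of discontinuity. Rounding the times shows that each of these is a limit of grid step processes. The claim follows because projections are contractions.

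Next, Davis' inequality gives
$$\sqrt h\sum_k\E|\Delta_kN|\le C\,\E\sum_k\sqrt{h\,\Delta_k\tr[N]}.$$
The sum on the right is at most $\sqrt{T\tr[N]_T}$, and it tends to zero almost surely. To see this, choose a compact null set carrying almost all the mass of $d\tr[N]$, and apply the Cauchy--Schwarz inequality separately to the intervals that meet it and to the others. Together with \eqref{dec} and $\sigma^n\to\sigma$, this shows that
\begin{equation}\label{small}
R_n:=\sqrt h\sum_k|\Delta_kX-\sigma^n_k\Delta_kW|\to0\qquad\text{in }L^1.
\end{equation}

Let $p(x):=(1-\eps)\gamma(x)+\eps ce^{-|x|}$, where $c$ makes $p$ a probability density. The function $\log p$ is Lipschitz, and $p\ge(1-\eps)\gamma$. With $S_k:=\sigma^n_k+\eps\Id$, put
$$\tilde Z_n:=\prod_{k=1}^n\frac{p(S_k^{-1}\Delta_kX/\sqrt h)}{\det S_k\ \gamma(\Delta_kX/\sqrt h)}.$$
This is a function of the grid values with $\E_\PP\tilde Z_n=1$. Hence
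\begin{equation}\label{compare}
\E\big(\log\tilde Z_n-\log Z_n(T)\big)^+\le\E\big[\tilde Z_n/Z_n(T)\big]\le1.
\end{equation}
Replace $\Delta_kX$ by $\sigma^n_k\Delta_kW$ in the argument of $p$, and use $|S_k^{-1}\sigma^n_kx|\le|x|$. We find
$$h\log\tilde Z_n\ge\frac12\sum_k\big(|\Delta_kX|^2-|\Delta_kW|^2\big)-h\sum_k\log\det S_k+T\log(1-\eps)-C_\eps R_n.$$
The sums of squares converge to $\tr[X]_T$ and $Td$ in probability and have the same means as their limits, so they converge in $L^1$. The map $A\mapsto\log\det(A+\eps\Id)$ is Lipschitz on positive semidefinite matrices. By \eqref{small}, the right-hand side therefore converges to $J^\eps_T$ in $L^1$. Now apply \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.1}]
Proposition \ref{prop.low} and monotone convergence give $\liminf_nhH_n(T)\ge I(T)$ for every $T$. If $I(T)<\infty$, they also give
$$\delta_n(T):=\E(J_T-h\log Z_n(T))^+\to0.$$
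Since $\E(\log Z_n(T))^-\le1$, we have $\delta_n(T)\le I(T)+1$. Furthermore,
$$\E|h\log Z_n(T)-J_T|=hH_n(T)-I(T)+2\delta_n(T).$$
This proves (iii). Integrating in $T$ and using Proposition \ref{prop.up} and dominated convergence proves (ii).

For (i), let $T^*:=\sup\{T\in[0,1]:I(T)<\infty\}$. For $T>T^*$ both sides are infinite. For $T'<T^*$, apply (ii) to the martingale that follows $X$ up to $T'$ and is Brownian afterwards. Along a subsequence of $(n_j)$ we then have $hH_n(T)\to I(T)$ for almost every $T<T'$. Let $T'\uparrow T^*$.
\end{proof}

\section{Proof of Theorem \ref{thm.2}}\label{sec:5}

Here $X=\int\sigma\,dW$, $\Sigma=\sigma\sigma^\top$, and $(\calF_t)$ is the given filtration. We define $G$ by \eqref{G}, so that \eqref{chain} holds. The next lemma uses a device of Eldan, Mikulincer and Zhai \cite{EMZ}, which turns the difference of two stochastic integrals into a drift. To apply it, we build a volatility that tracks $\sigma$ but whose total variance is known at the initial time.

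\begin{lem}\label{lem.dini}
Assume the moment conditions of Theorem \ref{thm.2}, and assume that the bound by $\omega$ holds on an interval $[s,s+h]$. Then
$$G(s,s+h)\le\frac{I(s+h)-I(s)}h+C\,D(h),$$
where $C$ depends only on $d$, $q$ and the moment bounds.
\end{lem}

\begin{proof}
Shift time so that $s=0$; the $\sigma$-algebra $\calF_0$ need not be trivial. For $t<h$ consider the probability measure
$$\pi_t(dr):=\frac{h-t}h\,\delta_0(dr)+\frac{h-t}{(h-r)^2}1_{[0,t]}(r)\,dr,$$
and set
$$A_t:=\Big(\int\Sigma_r^{-1}\pi_t(dr)\Big)^{-1},\qquad\Phi_t:=A_t(\sigma_t^{-1})^\top.$$
By convexity of the matrix inverse, $A_t\le\int\Sigma_r\,\pi_t(dr)$. Thus $A$, $\Phi$ and their inverses satisfy the same kind of moment bounds as $\sigma$. The matrix $((h-t)A_t)^{-1}$ has derivative $\Sigma_t^{-1}/(h-t)^2$, so
$$\frac d{dt}\big((h-t)A_t\big)=-A_t\Sigma_t^{-1}A_t=-\Phi_t\Phi_t^\top.$$
Consequently,
\begin{equation}\label{budget}
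\int_0^h\Phi_t\Phi_t^\top\,dt=h\Sigma_0.
\end{equation}
Let $q':=(2+q)/2$. Since $\sigma_t-\Phi_t=A_t(A_t^{-1}-\Sigma_t^{-1})\sigma_t$, the inequalities of H\"older and Jensen give
\begin{equation}\label{track}
\|\sigma_t-\Phi_t\|_{q'}^2\le C\int\omega(h-r)^2\,\pi_t(dr).
\end{equation}

Define
$$b_t:=\Phi_t^{-1}\int_0^t\frac{\sigma_r-\Phi_r}{h-r}\,dW_r.$$
Integration by parts shows that $X_h-X_0=\int_0^h\Phi_t(dW_t+b_t\,dt)$. The inequalities of H\"older, Burkholder--Davis--Gundy and Minkowski give $\E|b_t|^2\le C\int_0^t\|\sigma_r-\Phi_r\|_{q'}^2(h-r)^{-2}dr$. By Fubini's theorem and \eqref{track},
$$\E\int_0^h|b_t|^2dt\le C\int_0^h\frac{\|\sigma_t-\Phi_t\|_{q'}^2}{h-t}\,dt\le C\,D(h).$$

Let $b^j$ equal $b$ until $\int_0^\cdot|b_t|^2dt$ reaches $j$, and zero afterwards. Girsanov's theorem gives a measure $\Q^j$, equal to the original one on $\calF_0$, under which $W+\int b^j\,dt$ is a Brownian motion. Under $\Q^j$, the continuous local martingale $\int\Phi(dW+b^jdt)$ has the $\calF_0$-measurable total quadratic variation \eqref{budget}. Its terminal value therefore has conditional law $\calN(0,h\Sigma_0)$. The entropy of the original measure relative to $\Q^j$ is $\frac12\E\int_0^h|b^j_t|^2dt$. By the data processing inequality, and lower semicontinuity as $j\to\infty$,
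$$\E\,H\big(\calL(X_h-X_0|\calF_0)\,\big|\,\calN(0,h\Sigma_0)\big)\le C\,D(h).$$
Changing the Gaussian reference law, we obtain
$$G(0,h)\le C\,D(h)+\frac1{2h}\E\int_0^h\big(\tr\Sigma_t-\log\det\Sigma_0-\tr(\Sigma_0^{-1}\Sigma_t)\big)\,dt.$$
The integrand is at most $g(\Sigma_t)$, because $\tr(\Sigma_0^{-1}\Sigma_t)\ge d+\log\det\Sigma_t-\log\det\Sigma_0$.
\end{proof}

Summing over the grid and using \eqref{chain} gives the inequality in Theorem \ref{thm.2}. Since $D(h)\to0$ and $I(1)<\infty$, the convergence follows from Theorem \ref{thm.1}(i) and (iii). \qed

\section{Proof of Theorem \ref{thm.3}}\label{sec:6}

Weak solutions exist for all Borel $a$ with values in $[3/4,5/4]$; see \cite[Section 2.6]{K}. All three examples use one building block, which concentrates the law of $X$ at a chosen time through oscillations on many scales. That uniformly elliptic diffusions can concentrate in this way goes back to \cite{FK}.

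Let $\Lambda:=100$, and fix a smooth $\chi:\R\to[0,1]$ supported in $[1,4]$ and equal to $1$ on $[2,3]$. A \emph{block} is specified by a time $\tau$, a frequency $\lambda$, and amplitudes $b_j\in[0,1/4]$ for $1\le j\le R$, where $R\le\infty$. With $\lambda_j:=\lambda\Lambda^j$, it prescribes
\begin{equation}\label{block}
a(t,x)=1-\sum_{j=1}^Rb_j\,\chi\big(\lambda_j^2(\tau-t)\big)\cos(\lambda_jx),\qquad t\in[\tau-\lambda^{-2},\ \tau+\lambda_R^{-2}].
\end{equation}
The terms have disjoint supports in time. We call $[\tau,\tau+\lambda_R^{-2}]$ the \emph{target}; it is $\{\tau\}$ when $R=\infty$. We use blocks with disjoint time intervals and set $a=1$ elsewhere.

\begin{lem}\label{lem.block}
Suppose that $M$ of the points $t_1,\dots,t_n$ lie in targets of blocks that have the same amplitudes and satisfy $\lambda^{-2}\le h$. Let $R'\le R$ be finite and $S:=\sum_{j\le R'}b_j^2$. Then there is a function $F$ of the grid values such that
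$$\E_\PP e^F=1,\qquad\E F\ge M(c_0S-2),\qquad|F|\le M\sum_{j\le R'}b_j,$$
where $c_0:=2^{-13}$. In particular, $H_n(T)\ge M(c_0S-2)$.
\end{lem}

\begin{proof}
Fix a block and put $s_0:=\tau-\lambda^{-2}$. For $\mu>0$ and $t>s_0$, It\^o's formula gives
\begin{equation}\label{duh}
\begin{split}
\E\cos(\mu X_t)={}&e^{-\mu^2(t-s_0)/2}\,\E\cos(\mu X_{s_0})\\
&+\frac{\mu^2}2\int_{s_0}^te^{-\mu^2(t-s)/2}\,\E\big[(1-a(s,X_s))\cos(\mu X_s)\big]ds.
\end{split}
\end{equation}
First take $\mu=2\lambda_j$, and $t$ in the support of the $j$th term of \eqref{block}. Both terms on the right are at most $1/4$ in absolute value. Hence $\E\cos^2(\lambda_jX_t)\ge1/4$ for such $t$.

Now take $\mu=\lambda_j$, and $t$ in the target. The $j$th term of \eqref{block} contributes at least $e^{-2}b_j/8$ to \eqref{duh}. The $i$th term, for $i\ne j$, contributes at most $2b_i\Lambda^{-2|i-j|}$ in absolute value. For $i>j$ this follows from the length of its support, and for $i<j$ from the exponential weight. The initial term is at most $2\Lambda^{-2j}$ in absolute value. For $f(x):=\sum_{j\le R'}b_j\cos(\lambda_jx)$ we deduce
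\begin{equation}\label{mean}
\E f(X_t)\ge\Big(\frac{e^{-2}}8-\frac4{\Lambda^2-1}\Big)S-1\ge\frac S{64}-1.
\end{equation}

On the other hand, $e^{yc}\le e^{y^2/2}(1+c\tanh y)$ for $|c|\le1$, so
$$e^{f(x)/64}\le e^{c_0S}\prod_{j\le R'}\big(1+\tanh(b_j/64)\cos(\lambda_jx)\big).$$
This Riesz product is nonnegative, has period $2\pi/\lambda$, and has mean one over a period. Since $h\ge\lambda^{-2}$, the law $\calN(x,h)$ taken modulo $2\pi/\lambda$ has density at most $1+\sqrt{2\pi}<4$ with respect to the uniform law. Thus
\begin{equation}\label{mgf}
\int e^{f/64}\,d\calN(x,h)\le4e^{c_0S}\qquad\text{for all }x.
\end{equation}
Let $F_0$ be the sum of $f(X_{t_k})/64$ over the $M$ points, each with the function $f$ of its own block. Set $F:=F_0-\log\E_\PP e^{F_0}$. Its properties follow from \eqref{mean} and from \eqref{mgf}, applied successively under $\PP$. The bound on $H_n(T)$ is the Donsker--Varadhan inequality.
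\end{proof}

\begin{proof}[Proof of (i)]
For each $i\ge1$ use the block with $\tau=2^{-i}$, $\lambda^{-2}=2^{-i-2}$, $R=2^{i+18}$ and all $b_j=1/4$. Let $T=1$ and $n=2^p$. The first grid point lies in the target of block $p$, so Lemma \ref{lem.block} gives $2^{-p}H_{2^p}(1)\ge2-2^{1-p}$. Since $3/4\le a\le5/4$, we have $I(1)<1$.

For the upper bound we use \eqref{chain}. On a step that does not end at a point $2^{-i}$, $i\ge1$, all active frequencies satisfy $\lambda_j^2\le4/h$. Lemma \ref{lem.dini} applies with $\omega(r)=C\sqrt{r/h}$ and gives $G\le C$. If the step ends at $2^{-i}$, then $a=1$ on its final part of length $\lambda_R^{-2}$. The conditional entropy is then at least $e_1-\log\lambda_R$, and \eqref{G} gives $G\le C+\log\lambda_R\le C2^i$. Summing, $H_{2^p}(1)\le C2^p$.
\end{proof}

\begin{proof}[Proof of (ii)]
We use the arithmetic of the grid, in the spirit of the counterexamples of Rudin \cite{Ru} and Marstrand \cite{Ma}. For each $i\ge1$ we place finitely many blocks in $(2^{-i-1},2^{-i})$, all with $R=4^i$ and $b_j=1/4$.

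Set $\eta:=\Lambda^{-2R}/4$, and take an integer $P\ge16/\eta$ and $\delta>0$ with $(i+P+5)\delta\le\eta/8$. The logarithms of the primes are rationally independent. By Kronecker's theorem there are arbitrarily large $\xi$ such that, modulo $1$, the number $\xi\log2$ is within $\delta$ of $1/P$, and $\xi\log k$ is within $\delta$ of $0$ for all odd $k\le2^{i+P+4}$. Fix such a $\xi\ge2^{2i+P+4}$.

Consider the blocks with $\tau=e^{l/\xi}$, $l\in\mathbb Z$, and $\lambda^{-2}=\tau/(4\xi)$. Their time intervals are disjoint. Keep those contained in $(2^{-i-1},2^{-i})$. Then every $t\in[\frac582^{-i},\frac782^{-i}]$ with $\xi\log t\in[0,\eta/2]$ modulo $1$ lies in a target.

Let $T\in[2^{-i},1]$. Choose $p\in\{i+5,\dots,i+P+4\}$ such that $\xi\log T-p/P$ is within $1/P$ of $\eta/4$ modulo $1$, and take $n=2^p$. For every odd $k\le n$,
$$\xi\log t_k=\xi\log T-p\,\xi\log2+\xi\log k\in[0,\eta/2]\pmod1.$$
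So $M\ge2^{-i-4}/h$ grid points lie in these targets, and $h\ge\lambda^{-2}$ by the choice of $\xi$. Apply Lemma \ref{lem.block} with $S=4^i/16$. Since $hMS\to\infty$ as $i\to\infty$, we get $hH_n(T)\to\infty$ along the chosen values of $n$.

For large $i$ we have $\E F\ge c_0MS/2$ and $F\le4MS$, so $\Q(F\ge c_0MS/4)\ge c_0/16$. Also $\E[e^F/Z_n(T)]\le1$, so $\Q(\log Z_n(T)\le F-c_0MS/8)\to0$. Hence, for all large $i$,
$$\Q\big(h\log Z_n(T)\ge c_0hMS/8\big)\ge c_0/32.$$
Infinitely many of these events occur with probability at least $c_0/32$.
\end{proof}

\begin{proof}[Proof of (iii)]
Use one block, with $\tau=\lambda=1$, $R=\infty$ and $b_j=\kappa\,\omega(\Lambda^{-2j})$, where $\kappa>0$ is small. The divergence of the integral gives $\sum b_j^2=\infty$. Letting $R'\to\infty$ in Lemma \ref{lem.block}, we get $H_n(1)\ge H_1(1)=\infty$.

For $r=|t-s|$, the increment of the $j$th term of \eqref{block} along $X$ has $L^2$ norm at most $Cb_j\min(1,\lambda_j\sqrt r)$. By the monotonicity and concavity of $\omega^2$, this is at most $C\kappa\,\omega(r)$. At most two terms contribute, so $\|\sigma_t-\sigma_s\|_2\le\omega(r)$ when $\kappa$ is small enough.
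\end{proof}

\section{Proof of Theorem \ref{thm.4}}\label{sec:7}

The function $u_n$ is a supremum of continuous functions of $T$, so it is Borel.

\subsection{Upper bound}
By the mimicking theorem of Brunick and Shreve \cite[Corollary 3.7]{BS}, which requires only $\E\int_0^1\Sigma_t\,dt<\infty$ here, the equation $dX_t=\sqrt{a(t,X_t)}\,dW_t$ has a weak solution with marginals $\mu_t$. Its law $\hat\Q$ is a square integrable martingale law whose functional \eqref{J} is $\hat I$. Let $\hat H_n$ be its grid entropy.

Every admissible $\Pi$ has zero mean under $\hat\Q$. The Donsker--Varadhan inequality therefore gives $\ell Tu_n(T)\le h\hat H_n(T)$. By Theorem \ref{thm.1}(ii),
\begin{equation}\label{uup}
\limsup_{n\to\infty}\int_0^1\ell Tu_n(T)\,dT\le\int_0^1\hat I(T)\,dT.
\end{equation}

\subsection{Lower bound}
We use delta-hedged options and a one-step Gaussian computation of the kind used in \cite{DZ}. Fix $T$ and a smooth, compactly supported function $b(t,x)<1$. Put $\psi(t,x):=\int_0^x\int_0^yb(t,z)\,dz\,dy$ and
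\begin{align*}
Y_k:={}&\psi(t_{k-1},X_{t_k})-\psi(t_{k-1},X_{t_{k-1}})-\psi_x(t_{k-1},X_{t_{k-1}})\Delta_kX\\
&+\frac h2\log\big(1-b(t_{k-1},X_{t_{k-1}})\big).
\end{align*}
The wealth $\Pi:=(\ell T)^{-1}\sum_k(\E Y_k-Y_k)$ is admissible. By Taylor's formula, the $\PP$-conditional expectation of $e^{Y_k/h}$, given the past and $X_{t_{k-1}}=x$, equals
$$\sqrt{1-b(t_{k-1},x)}\int\exp\Big(z^2\int_0^1(1-v)\,b(t_{k-1},x+v\sqrt h\,z)\,dv\Big)\gamma(dz).$$
Since $b$ is Lipschitz and $\sup b<1$, this tends to $1$ uniformly in $k$ and $x$. Hence $h\log\E_\PP\exp(\sum_kY_k/h)\to0$, and so $\ell Tu_n(T)\ge\sum_k\E Y_k-o(1)$. By It\^o's formula and dominated convergence,
$$\sum_k\E Y_k\to\frac12\int_0^T\!\!\int\big(ab+\log(1-b)\big)(t,x)\,\mu_t(dx)\,dt.$$
For $a>0$, the maximum of $ab+\log(1-b)$ over $b<1$ is $g(a)$, attained at $b=1-1/a$. Truncate this maximizer to $[-j,1-1/j]$, and approximate it $\mu_t(dx)\,dt$-almost everywhere by smooth, compactly supported functions with the same bounds. Letting $j\to\infty$, monotone convergence gives
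$$\liminf_{n\to\infty}\ell Tu_n(T)\ge\hat I(T).$$
As $u_n\ge0$, dominated convergence shows that $(\hat I(T)-\ell Tu_n(T))^+\to0$ in $L^1(dT)$. Together with \eqref{uup}, this proves the theorem. \qed

\end{document}
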